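\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newtheorem*{hoeff}{Hoeffding's Inequality}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ch}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\dn}{\mathsf{down}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ctl}{\mathsf{ctl}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thr}{thr}

\begin{document}
\title{A Near-Optimal Algorithm for Approximating Nash Equilibria in Tree Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds an $\eps$-well-supported Nash equilibrium of a normalized $n$-player, $m$-action polymatrix game on a tree in time $n\cdot m^{O(\log m/\eps^2)}$. Barman, Ligett, and Piliouras (2015) obtained an $\eps$-Nash equilibrium in expected time $m^{O(\log m\,\log(mn/\eps)/\eps^4)}$. Our bound is linear in the number of players and, for trees of any degree, has the exponent that Lipton, Markakis, and Mehta (2003) achieve for two players.

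The algorithm also needs a weaker normalization: payoff entries up to $\eps^2/(24\ln m)$ are allowed at every degree. We show that little more is possible. Unless PPAD has quasi-polynomial time algorithms, no quasi-polynomial time approximation scheme handles entries up to $(\ln m)^{-1+\gamma}$, for any fixed $\gamma>0$, and none handles normalized games of treewidth two.
\end{abstract}

\section{Introduction}

In a polymatrix game the players sit at the vertices of a graph, every edge carries a two-player game, and each player collects the total payoff from her edges. These games have small descriptions even when there are many players. They are therefore a natural setting in which to ask how much harder it is to find an equilibrium of a network than of a single two-player game.

For a single edge, the cost of an $\eps$-Nash equilibrium is well understood. With $m$ actions per player, Lipton, Markakis, and Mehta~\cite{LMM} find one in time $m^{O(\log m/\eps^2)}$. Rubinstein~\cite{R16} showed that time $m^{(\log m)^{1-o(1)}}$ is necessary for some constant $\eps$, assuming the exponential time hypothesis (ETH) for PPAD. Golowich~\cite{Gol} ruled out time $m^{(\log m/\eps^2)^{1-c}}$ for every $c>0$ and every slowly decreasing $\eps(m)$ that is $o(1)$ and $\omega(m^{-1/2})$, assuming ETH for PPAD and PCP for PPAD. General networks are harder: the problem is PPAD-hard at constant $\eps$, even with two actions per player~\cite{R15}.

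Trees lie between these extremes, and dynamic programming over them goes back to Kearns, Littman, and Singh~\cite{KLS}. The work closest to ours is that of Barman, Ligett, and Piliouras~\cite{BLP}. They assume that utilities lie in $[0,1]$ and that the payoff entries of a player of degree $d$ lie between $0$ and $\max\{1/d,\ \eps/(2\sqrt{6d\log m})\}$. For $n$ players, their algorithm finds an $\eps$-Nash equilibrium in expected time
\[ m^{O\left(\frac{\log m\,(\log m+\log n-\log\eps)}{\eps^4}\right)}, \]
and they ask whether quasi-polynomial time is possible without the bound on the entries. Ortiz and Irfan~\cite{OI} give a fully polynomial scheme for constant $m$, and Deligkas, Fearnley, and Savani~\cite{DFS17} treat constrained equilibria on graphs of bounded treewidth. Both of these algorithms take time exponential in $m$. Exact equilibria on trees are PPAD-hard with twenty actions per player~\cite{DFS20}.

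\paragraph{Results.}
We show that a tree can be solved with the same exponent as a single edge. Suppose that utilities lie in $[0,1]$ and that the entries of a player of degree $d$ lie between $0$ and $\max\{1/d,\tau\}$, where $\tau=\eps^2/(24\ln m)$. This covers every game allowed in~\cite{BLP}. We compute an $\eps$-well-supported Nash equilibrium, deterministically, in time
\[ n\cdot m^{O\left(\frac{\log m}{\eps^2}\right)} \]
(Theorem~\ref{thm:main}). The dependence on $n$ is optimal, and under the hypotheses of~\cite{R16,Gol} the exponent is optimal up to a power $1-o(1)$. For constant $\eps$ the time is polynomial as long as $m=2^{O(\sqrt{\log n})}$, whereas the earlier bounds for trees of arbitrary degree require constant $m$. With no condition on the entries, the algorithm takes time $n\cdot m^{O((1+W)\log m/\eps^2)}$. Here $W$ bounds the total influence on a player of those neighbors whose individual influence exceeds $\tau$.

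We then show that the hypotheses are close to necessary (Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard}). Suppose that PPAD has no quasi-polynomial time algorithms, and let $\eps$ be a small constant. Then quasi-polynomial time becomes impossible if $\tau$ is raised to $(\ln m)^{-1+\gamma}$ for any fixed $\gamma>0$. In particular, the question of~\cite{BLP} has a negative answer. It is also impossible on graphs of treewidth two, even with the normalization of~\cite{BLP}. We leave open the remaining factor $(\log m)^{o(1)}$ in the threshold for the entries, as well as the threshold's dependence on $\eps$.

\paragraph{Techniques.}
We keep the dynamic program of~\cite{KLS,BLP} and replace its two ingredients. The first is the set of candidate strategies. In~\cite{BLP} it comes from a theorem for general games~\cite{BBP}, which puts $\log n$ in the exponent. We sample strategies as in~\cite{Alt,LMM}, but from the root downwards, and we let a sample misrepresent a player to some of her children. The subtrees of those children are solved afresh. Their total influence on the player is small, so she remains close to a best response.

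The second ingredient is the update step, which picks a strategy for each child so that the parent is satisfied. For a player with fewer than about $\log m/\eps^2$ children, \cite{BLP} tries all combinations, and this squares the exponent. We enumerate only $O(\log m/\eps^2)$ sampled actions for all the influential children together. So few samples need not approximate the strategy of any one child. Nevertheless, a greedy rule guided by them reproduces the children's total effect on the parent. For the other children we derandomize the linear-programming approach of~\cite{BLP}, using multiplicative weights~\cite{AHK} and a pessimistic estimator~\cite{Rag}. Exhaustive sampling, and its combination with greedy choices, are familiar from dense optimization problems~\cite{AKK,MS}.

\section{Notation and Preliminaries}

There are $n$ players, each with action set $[m]$, where $m\ge2$. Throughout, every utility lies in $[0,1]$, and $\eps\in(0,1]$ is rational. We write $\Delta^m$ for the set of mixed strategies, $e_a$ for the pure strategy $a$, and $\one$ for the all-ones vector. Vector inequalities are coordinatewise. Running times count arithmetic operations and comparisons. All numbers used by the algorithm are rationals of length polynomial in the input size and $1/\eps$.

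\begin{definition}[Approximate equilibria]
A player's regret in a mixed profile is the most she can gain by deviating. The profile is an $\eps$-Nash equilibrium if all regrets are at most $\eps$. A player is $\eps$-satisfied if every action in her support earns within $\eps$ of her best action. The profile is an $\eps$-well-supported Nash equilibrium ($\eps$-WSNE) if all players are $\eps$-satisfied.
\end{definition}

Every $\eps$-WSNE is an $\eps$-Nash equilibrium.

\paragraph{Polymatrix Games.}
For each ordered pair $(p,q)$ of adjacent players there is an $m\times m$ matrix $A_{p,q}$. Under a profile $x$, the payoffs of the actions of $p$ form the vector $\sum_q A_{p,q}x_q$. The \emph{range} of a row is its largest entry minus its smallest. Let $r_{p,q}(a)$ be the range of row $a$ of $A_{p,q}$, and call $w_{p,q}:=\max_a r_{p,q}(a)$ the \emph{influence} of $q$ on $p$. The neighbors of $p$ can choose their actions independently, so
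\begin{equation}\label{eq:range}
\sum_q r_{p,q}(a)\le 1\quad\text{for all }a,\qquad\text{and hence}\qquad \sum_q w_{p,q}\le m.
\end{equation}
Also, for all $x,y\in\Delta^m$,
\begin{equation}\label{eq:tv}
\big|[A_{p,q}(y-x)]_a\big|\le \tfrac12\, r_{p,q}(a)\,\|y-x\|_1\le r_{p,q}(a).
\end{equation}

\begin{definition}[Heavy weight and normalization]\label{def:norm}
Let $\tau:=\eps^2/(24\ln m)$. The heavy weight of a game is
\[ W:=\max_p \sum_{q:\ w_{p,q}>\tau} w_{p,q}. \]
The game is normalized~\cite{BLP} if each player of degree $d$ has entries in $[0,\max\{1/d,\ \eps/(2\sqrt{6d\log m})\}]$. It is weakly normalized if these entries are in $[0,\max\{1/d,\tau\}]$.
\end{definition}

Normalized games are weakly normalized, because $\eps/(2\sqrt{6d\log m})\le\sqrt{\tau/d}\le\max\{1/d,\tau\}$ whether the logarithm is natural or binary. Weakly normalized games have $W\le1$, since for each player either no influence exceeds $\tau$ or all $d$ influences are at most $1/d$.

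\paragraph{Uniform Probability Distributions.}
We fix the parameters
\[ \ell:=\lceil\log_2 m\rceil,\qquad \delta:=\eps/100,\qquad \alpha:=\delta/4,\qquad k:=\lceil 3\ell/\alpha^2\rceil . \]
Let $U$ consist of the mixed strategies whose coordinates are multiples of $1/k$. Then $|U|\le m^k=m^{O(\log m/\eps^2)}$, which does not depend on $n$.

\medskip
We use one concentration bound~\cite{Hoe}.

\begin{hoeff}
If the random variables $Z_i$ are independent and $Z_i$ lies in an interval of length $c_i$, then $\Pr\big(\sum_i (Z_i-\E Z_i)>t\big)\le\exp\big(-2t^2/\sum_i c_i^2\big)$ for all $t>0$.
\end{hoeff}

\section{Deterministic Quasi-Polynomial Time Algorithm}

Root the tree and let $\Ch(q)$ be the set of children of $q$. To avoid a special case, give the root a dummy parent, with zero matrices on the new edge. For a player $q$ and $z\in\Delta^m$, let $\mathcal G_q(z)$ be the game among $q$ and her descendants in which the parent of $q$ is frozen at $z$.

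Algorithm~\ref{alg:dp} builds sets $U_q(z)\subseteq U$ of strategies of $q$ that extend to an $\eps$-WSNE of $\mathcal G_q(z)$. To test a strategy $y$, it forms a linear system with one row for each pair $(a,a')\in\supp(y)\times[m]$. If $p$ is the parent of $q$, the system is
\begin{equation}\label{eq:sys}
\sum_{c\in\Ch(q)}B_cx_c\le h,
\end{equation}
where row $(a,a')$ of $B_c$ is $\frac12(e_{a'}-e_a)^TA_{q,c}$, and $h_{(a,a')}:=\frac\delta2-\frac12(e_{a'}-e_a)^TA_{q,p}z$. It says exactly that $q$ is $\delta$-satisfied. Since $\delta+0.99\eps=\eps$, the relaxed system
\begin{equation}\label{eq:relaxed}
\sum_{c\in\Ch(q)}B_cx_c\le h+0.495\,\eps\one
\end{equation}
says exactly that $q$ is $\eps$-satisfied. The procedure \textsc{Select}, given in Lemma~\ref{lem:select}, looks for a solution of~\eqref{eq:relaxed} with each $x_c$ in a prescribed finite set $X_c$.

\begin{algorithm}[ht]
\caption{Computing an $\eps$-WSNE of a tree polymatrix game}\label{alg:dp}
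\begin{algorithmic}[1]
\STATE Set every $U_q(z)$ to $\varnothing$.
\FORALL{players $q$, children before parents, and all $z,y\in U$}
\IF{$X_c:=U_c(y)$ is nonempty for every $c\in\Ch(q)$}
\STATE Run \textsc{Select} on system~\eqref{eq:sys} and the sets $X_c$.
\STATE If it returns a tuple, add $y$ to $U_q(z)$ and store the tuple as $E_q(z,y)$.
\ENDIF
\ENDFOR
\STATE Give the dummy parent any $z\in U$, and give the root $q$ any strategy in $U_q(z)$.
\STATE Going down the tree, if $q$ has $y$ and her parent has $z$, give her children the tuple $E_q(z,y)$.
\end{algorithmic}
\end{algorithm}

We first show that $U$ is rich enough. Suppose that player $q$ replaces strategy $x$ by $y$. Say that this \emph{disturbs} a neighbor $s$ if $|[A_{s,q}(y-x)]_a|>\alpha\, r_{s,q}(a)$ for some action $a$.

\begin{lemma}\label{lem:sample}
For every player $q$ and every $x\in\Delta^m$ there is $y\in U$, with $\supp(y)\subseteq\supp(x)$, such that replacing $x$ by $y$ does not disturb the parent of $q$, and the disturbed children $c$ satisfy $\sum_c w_{q,c}\le\alpha$.
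\end{lemma}

\begin{proof}
If $\alpha<1/m$, round each coordinate of $x$ up or down to a multiple of $1/k$, keeping the sum equal to one. Zero coordinates stay zero, and $\|y-x\|_1\le m/k\le\alpha$. By~\eqref{eq:tv}, nobody is disturbed.

If $\alpha\ge1/m$, let $y$ be the empirical distribution of $k$ independent draws from $x$. By Hoeffding's inequality and a union bound over rows, a given neighbor is disturbed with probability at most $2me^{-2k\alpha^2}\le2m^{-5}$. By~\eqref{eq:range}, the disturbed children have expected total influence at most $2m^{-4}$ on $q$. This total therefore exceeds $\alpha$ with probability at most $2m^{-3}$. As $2m^{-5}+2m^{-3}<1$, some outcome has both properties.
\end{proof}

\begin{lemma}\label{lem:exist}
Every tree polymatrix game with utilities in $[0,1]$ has a $\delta$-WSNE in which all strategies belong to $U$.
\end{lemma}

\begin{proof}
We prove the following claim by induction on the height of $q$. Let $x$ be an exact equilibrium of $\mathcal G_q(z)$, and suppose that replacing $z$ by $z'$ at the parent $p$ does not disturb $q$. Then $\mathcal G_q(z')$ has a $\delta$-WSNE $\hat x$, with strategies in $U$, such that replacing $x_q$ by $\hat x_q$ does not disturb $p$. The lemma is the case of the root, where $x$ exists by Nash's theorem.

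Obtain $\hat x_q$ from $x_q$ by Lemma~\ref{lem:sample}, and let $D$ be the set of disturbed children. For a child $c\notin D$, the restriction of $x$ is an equilibrium of $\mathcal G_c(x_q)$. Apply the claim to it, with $x_q$ and $\hat x_q$ in the roles of $z$ and $z'$. For $c\in D$, take any exact equilibrium of $\mathcal G_c(\hat x_q)$ and apply the claim with $\hat x_q$ in both roles. This defines $\hat x$ on all descendants of $q$, and each of them is $\delta$-satisfied.

In passing from $(z,x)$ to $(z',\hat x)$, the payoff of an action $a$ of $q$ changes by at most
\[ \alpha\, r_{q,p}(a)+\alpha\sum_{c\in\Ch(q)\setminus D}r_{q,c}(a)+\sum_{c\in D}w_{q,c}\le2\alpha . \]
The actions in $\supp(\hat x_q)$ were exact best responses before the change. Hence $q$ is $4\alpha$-satisfied, and $4\alpha=\delta$.
\end{proof}

We turn to the update step. Fix a system~\eqref{eq:sys} and nonempty sets $X_c\subseteq U$. Let $M\le m^2$ be the number of rows, let $\rho_c(j)$ be the range of row $j$ of $B_c$, and write $w_c:=w_{q,c}$. By~\eqref{eq:range},
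\begin{equation}\label{eq:rho}
\rho_c(j)\le w_c\qquad\text{and}\qquad\sum_c\rho_c(j)\le1\qquad\text{for every row }j.
\end{equation}

The main tool is a procedure \textsc{Greedy}. Its input is a set $I$ of children, numbers $\theta,\eta>0$ with $\eta\theta\le1/3$, and, for each $c\in I$, a list of $k_c\ge\max\{1,w_c/\theta\}$ \emph{guides} $\sigma_{c,1},\dots,\sigma_{c,k_c}\in\Delta^m$. The guides need not belong to $X_c$. Let $\bar\sigma_c$ be their average, and put
\[ \Lambda_{c,j}(x):=\prod_{i=1}^{k_c}\Big(1+\frac{\eta}{k_c}\,[B_c(x-\sigma_{c,i})]_j\Big). \]
The procedure starts with weight $\lambda_j=1$ on every row and visits the children $c\in I$ in a fixed order. At $c$, it picks $x_c\in X_c$ minimizing $\sum_j\lambda_j\Lambda_{c,j}(x_c)$ and multiplies each $\lambda_j$ by $\Lambda_{c,j}(x_c)$. Let $\Phi$ be the sum of the final weights.

\begin{lemma}\label{lem:greedy}
The output of \textsc{Greedy} satisfies
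$\displaystyle\sum_{c\in I}B_c(x_c-\bar\sigma_c)\le\Big(\frac{\ln\Phi}{\eta}+\frac23\eta\theta\Big)\one$.
\end{lemma}

\begin{proof}
Fix a row $j$ and let $Z_{c,i}:=[B_c(x_c-\sigma_{c,i})]_j/k_c$. By~\eqref{eq:rho}, $|Z_{c,i}|\le\rho_c(j)/k_c\le\theta$ and $\sum_{c,i}|Z_{c,i}|\le1$. Thus all weights are positive, and $\sum_{c,i} Z_{c,i}^2\le\theta$. The Taylor series of the logarithm gives
\begin{equation}\label{eq:log}
\ln(1+t)\ge t-\tfrac23t^2\qquad\text{for }|t|\le\tfrac13 .
\end{equation}
Consequently $\ln\Phi\ge\ln\lambda_j=\sum_{c,i}\ln(1+\eta Z_{c,i})\ge\eta\sum_{c,i}Z_{c,i}-\frac23\eta^2\theta$.
\end{proof}

We use \textsc{Greedy} twice. For influential children the guides are samples from an unknown solution. For the others they form a known fractional solution.

\begin{lemma}\label{lem:select}
There is a deterministic procedure \textsc{Select} that either fails or returns a solution of~\eqref{eq:relaxed} in $\prod_cX_c$. It does not fail if~\eqref{eq:sys} has a solution $x^*\in\prod_cX_c$. Its running time is $(1+|\Ch(q)|)\,m^{O((1+W)\log m/\eps^2)}$.
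\end{lemma}

\begin{proof}
The procedure generates a list of tuples and returns one that satisfies~\eqref{eq:relaxed}, if the list has one. So we may assume in the analysis that $x^*$ exists. Fix a rational $\bar\tau\in[\tau,1.01\tau]$. Let $H$ be the set of children with $w_c>\bar\tau$, and let $L$ contain the rest.

\medskip\noindent\emph{Stage 1: the children in $H$.}
Set $\theta=\delta^2/(48\ell)$, $\eta=16\ell/\delta$, and $k_c=\lceil w_c/\theta\rceil$. Run \textsc{Greedy} on $H$ for every possible choice of \emph{pure} guides. Since $w_c>\theta$ on $H$, we have $\sum_{c\in H}k_c\le2W/\theta$. The number of runs is thus $m^{O(W\log m/\eps^2)}$. We claim that some run produces a tuple with
\begin{equation}\label{eq:good}
\sum_{c\in H}B_c(x_c-x_c^*)\le\delta\one .
\end{equation}

Draw all guides independently, with $\sigma_{c,i}=e_a$ with probability $x_c^*(a)$. Independence gives $\E\,\Lambda_{c,j}(x_c^*)=1$. When \textsc{Greedy} reaches $c$, its weights depend only on the guides of earlier children. Because $x_c^*\in X_c$, the new total weight is at most $\sum_j\lambda_j\Lambda_{c,j}(x_c^*)$, whose conditional expectation is $\sum_j\lambda_j$. Therefore $\E\,\Phi\le M$, and $\Phi\le4M\le m^4$ with probability at least $3/4$. In that event, Lemma~\ref{lem:greedy} yields
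\[ \sum_{c\in H}B_c(x_c-\bar\sigma_c)\le\Big(\frac\delta4+\frac{2\delta}9\Big)\one\le\frac\delta2\one . \]
Next, row $j$ of $\sum_{c\in H}B_c(\bar\sigma_c-x_c^*)$ is a sum of independent centered terms, one for each guide. They lie in intervals whose squared lengths sum to $\sum_{c\in H}\rho_c(j)^2/k_c\le\theta$. By Hoeffding's inequality, some row exceeds $\delta/2$ with probability at most $Me^{-\delta^2/(2\theta)}\le m^{-22}$. So some choice of guides satisfies both bounds, and adding them gives~\eqref{eq:good}.

The next two stages are applied to the output of each run. We analyze them for an output $(x_c)_{c\in H}$ that satisfies~\eqref{eq:good}.

\medskip\noindent\emph{Stage 2: a fractional solution for $L$.}
For a tuple $s=(s_c)_{c\in L}$ of strategies, put
\[ g(s):=\sum_{c\in H}B_cx_c+\sum_{c\in L}B_cs_c-h-\delta\one . \]
Then $g(x_L^*)\le0$, where $x_L^*=(x_c^*)_{c\in L}$. A linear function can be optimized over $\prod_{c\in L}X_c$ one child at a time, and by~\eqref{eq:rho} each $g_j$ varies by at most one on this set. Abandon the run if some $g_j$ is positive throughout the set; this does not happen under~\eqref{eq:good}. For this stage only, delete the rows that are never positive. The remaining rows take values in $[-1,1]$.

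Start with weights $\mu_j=1$ and perform $T=\lceil6\ell/\delta^2\rceil$ rounds. In round $t$, choose $s^t\in\prod_{c\in L}X_c$ minimizing $\sum_j\mu_jg_j(s^t)$, and multiply each $\mu_j$ by $1+\frac\delta2g_j(s^t)$. The minimum is nonpositive because $x_L^*$ is available, so the total weight never exceeds $M$. By~\eqref{eq:log},
\[ \frac\delta2\sum_{t=1}^Tg_j(s^t)-\frac{\delta^2T}{6}\le\ln M\le2\ell . \]
Hence the average $\sigma:=\frac1T\sum_ts^t$ satisfies $g_j(\sigma)\le\delta/3+4\ell/(\delta T)\le\delta$. The deleted rows satisfy $g_j(\sigma)\le0$.

\medskip\noindent\emph{Stage 3: rounding.}
Run \textsc{Greedy} on $L$ with $\theta=\bar\tau$, $\eta=\eps/(3\bar\tau)$, and the single guide $\sigma_c$ for each $c$. Now $\Lambda_{c,j}$ is affine and equals one at $\sigma_c$, which lies in the convex hull of $X_c$. So the total weight never increases, and $\Phi\le m^2$. By Lemma~\ref{lem:greedy}, every row of $\sum_{c\in L}B_c(x_c-\sigma_c)$ is at most
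\[ \frac{6\bar\tau\ln m}{\eps}+\frac{2\eps}{9}\le\Big(\frac{1.01}{4}+\frac29\Big)\eps\le0.475\,\eps . \]
Together with $g(\sigma)\le\delta\one$, this gives $\sum_cB_cx_c\le h+(2\delta+0.475\eps)\one$, which is~\eqref{eq:relaxed}.

Each run, including Stages 2 and 3, costs $(1+|\Ch(q)|)\,|U|\,\mathrm{poly}(m,1/\eps)$ operations. Multiplying by the number of runs gives the time bound.
\end{proof}

The main result now follows.

\begin{theorem}\label{thm:main}
On any $n$-player, $m$-action tree polymatrix game with utilities in $[0,1]$ and heavy weight $W$, Algorithm~\ref{alg:dp} deterministically computes an $\eps$-WSNE in time $n\cdot m^{O((1+W)\log m/\eps^2)}$. In particular, on normalized and on weakly normalized games it takes time
\[ n\cdot m^{O\left(\frac{\log m}{\eps^2}\right)} . \]
\end{theorem}

\begin{proof}
Let $\hat x$ be the $\delta$-WSNE of Lemma~\ref{lem:exist}, with any strategy in $U$ for the dummy parent. We show by induction on height that $\hat x_q\in U_q(\hat x_p)$ whenever $p$ is the parent of $q$. Consider the iteration for $q$ with $z=\hat x_p$ and $y=\hat x_q$. By induction, $\hat x_c\in X_c$ for every child $c$. These strategies solve~\eqref{eq:sys}, so \textsc{Select} succeeds. Thus the algorithm finds a strategy for the root.

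Every stored tuple $E_q(z,y)$ lies in $\prod_cU_c(y)$, so the downward pass reaches all players. Every stored tuple also satisfies~\eqref{eq:relaxed}, so all players end up $\eps$-satisfied.

Each player accounts for at most $|U|^2$ calls to \textsc{Select}, and $\sum_q(1+|\Ch(q)|)<2n$. Lemma~\ref{lem:select} gives the running time.
\end{proof}

\section{Hardness Beyond Normalized Trees}

This section shows that the hypotheses of Theorem~\ref{thm:main} cannot be relaxed much. We reduce from the PPAD-complete problem \textsc{End-of-Line}~\cite{DGP}. An instance consists of circuits $S,P:\{0,1\}^\nu\to\{0,1\}^\nu$ with $P(0)=0\ne S(0)$. A solution is a string $u$ with $P(S(u))\ne u$, or a string $v\ne0$ with $S(P(v))\ne v$. The size $N$ is the number of inputs and gates.

Several standard devices enter the reduction: computing and uncomputing a circuit~\cite{Ben}, making \textsc{End-of-Line} locally checkable~\cite{R16}, threshold players and the passage to well-supported equilibria~\cite{DGP,CDT}, and letting one player of a tree simulate several gates~\cite{DFS20}.

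We begin with a combinatorial problem. There is a set of \emph{cells}, each holding a symbol from $\Sigma=\{0,*,1\}$. A \emph{predicate} is a conjunction of conditions on at most three cells each. A \emph{step} from a predicate $V$ to a predicate $V'$ specifies a \emph{target} cell $j$ and a \emph{control} $f$, which is a $\{0,1\}$-valued function of at most two cells other than $j$. For an assignment $\xi$ to the cells, let $\beta=f(\xi)$, and let $\xi^s$ be $\xi$ with cell $j$ set to $s$. We say that $\xi$ \emph{violates} the step if one of the following equalities fails:
\begin{equation}\label{eq:step}
V(\xi^\beta)=V'(\xi^\beta),\qquad V(\xi^*)=V(\xi^{1-\beta}),\qquad V'(\xi^*)=V'(\xi^{1-\beta}).
\end{equation}
A step without violations preserves the signed number of satisfying assignments, where each $*$ contributes a factor $-1$. Hence any sequence of steps from \textsf{true} to \textsf{false} has a violation.

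\begin{lemma}\label{lem:steps}
From an \textsc{End-of-Line} instance one can construct, in polynomial time, a sequence of $O(N)$ steps from \textsf{true} to \textsf{false} on $O(N)$ cells, such that every violation reveals a solution.
\end{lemma}

\begin{proof}
If neither $V$ nor $f$ depends on cell $j$, then the step from $V$ to $V\wedge[\xi_j=f(\xi)]$, with target $j$ and control $f$, has no violation. We call this \emph{defining} $j$. The reverse step has no violation either.

Take cells $b,c$ and blocks $u,v$ of $\nu$ cells each. Consider the predicates
\begin{align*}
X&:\quad v\text{ is Boolean, and }b=0\Rightarrow v=0;\\
Y&:\quad c,u\text{ are Boolean},\quad c=0\Rightarrow u=0,\quad\text{and }b\in\{*,c\},
\end{align*}
and, for Boolean $c,u,v$, the maps
\[
\varphi(b,v)=\begin{cases}(b,v)&b\ne*,\\(0,0)&b=*,\ v=0,\\(1,P(v))&b=*,\ v\ne0,\end{cases}
\qquad
\psi(b,c,u)=\begin{cases}u&b\ne*,\\0&b=*,\ c=0,\\S(u)&b=*,\ c=1.\end{cases}
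\]
Note that $X$ and $(c,u)=\varphi(b,v)$ together imply $Y$. Likewise, $Y$ and $v=\psi(b,c,u)$ imply $X$.

Implement both maps with $O(N)$ gates of the form $\Sigma^2\to\{0,1\}$, and give each gate a new cell. Let $\Gamma$ be the conjunction of all gate equations, and set
\[ V_X:=X\wedge\Gamma\wedge[(c,u)=\text{output cells of }\varphi],\qquad V_Y:=Y\wedge\Gamma\wedge[v=\text{output cells of }\psi]. \]
The sequence has five parts.
\begin{enumerate}
\item From \textsf{true}, define the cells of $v$ to be zero. Then step to $X$ with target $b$ and control $0$.
\item Reach $V_X$ by defining the gates of $\varphi$ in order, then $c$ and $u$, then the gates of $\psi$.
\item Step to $V_Y$, with an otherwise unused target cell and control $0$.
\item Reach $Y$ by reversing the sequence that starts at $Y$ and defines the gates of $\psi$, then $v$, then the gates of $\varphi$.
\item Step to \textsf{false}, with target $b$ and the control that equals $1$ exactly when $c=0$.
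\end{enumerate}
Part 1 has no violation: $X$ reduces to $[v=0]$ when $b=0$, and it does not distinguish $b=*$ from $b=1$. Neither does Part 5: $Y$ is false unless $c$ is Boolean, in which case it is false for $b=1-c$ and does not distinguish $b=*$ from $b=c$. So every violation occurs in Part 3, at an assignment where $V_X\ne V_Y$.

If only $V_X$ holds, then $(c,u)=\varphi(b,v)$ but $v\ne\psi(b,c,u)$. This forces $b=*$, $v\ne0$, and $S(P(v))\ne v$. If only $V_Y$ holds, then $v=\psi(b,c,u)$ but $(c,u)\ne\varphi(b,v)$. This forces $b=*$, $c=1$, and $v=S(u)$. For $v\ne0$ we get $P(S(u))\ne u$ directly. For $v=0$ we have $u\ne0=P(S(u))$.
\end{proof}

We now encode this sequence in a polymatrix game, whose players we call \emph{agents}. Replace each step $(V,V',j,f)$ by four consecutive \emph{levels}. All four have control $f$, and their predicates and targets are
\[ (V,\text{none}),\qquad(V,j),\qquad(V',j),\qquad(V',\text{none}). \]
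Repeat the very last level until the levels can be numbered $0,\dots,2^D$, with $2^D=O(N)$. Write $V^t$ and $f^t$ for the predicate and control of level $t$.

Let $\zeta:=1/20$. For an affine function $a$ of other agents' strategies, $\thr(a)$ denotes an agent whose action $1$ pays $a$ and whose action $0$ pays zero. We identify this agent with its probability of playing $1$. In a $\zeta$-WSNE, it equals $1$ if $a>\zeta$ and $0$ if $a<-\zeta$. The agents are as follows.

\begin{itemize}
\item \emph{Clock.} Agent $C_i$, for $0\le i\le D$, has actions $0,\dots,2^i$ and plays $s$ with probability $C_i(s)$. Action $2s$ of $C_{i+1}$ pays $C_i(s)$, and action $2s+1$ pays $\frac34(C_i(s)+C_i(s+1))$. There are relays $\kappa_{D-1}=\thr(\frac12-\err)$ and $\kappa_i=\thr(\kappa_{i+1}-\frac12)$ for $0\le i<D-1$. The agent $C_0$ is $\kappa_0$.

\item \emph{Cells.} Let $\pi_j$ be the probability that $C_D$ plays a level with target $j$. Cell $j$ has agents
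\begin{align*}
\up_j&=\thr(\pi_j+\ctl-\tfrac32),&\dn_j&=\thr(\pi_j-\ctl-\tfrac12),\\
x_j'&=\thr(x_j-\tfrac12+\up_j-\dn_j),&x_j&=\thr(x_j'-\tfrac12).
\end{align*}
It also has a \emph{reader} $R_j$, whose actions $0,*,1$ pay $\frac14-x_j$, $0$, and $x_j-\frac34$, respectively.

\item \emph{Flags.} For each agent $Z$ among $C_D$ and the readers, and each action $s$ of $Z$, there is a flag $F_{Z,s}=\thr(Z(s)-\frac14)$.

\item \emph{Testers.} Write each of the two functions $(t,\xi)\mapsto\neg V^t(\xi)$ and $(t,\xi)\mapsto f^t(\xi)$ as a disjunction of polynomially many terms. A term prescribes actions for $C_D$ and at most three readers. The tester of a function has one action per term, paying $-\sum(1-F_{Z,s})$ with the sum over the pairs $(Z,s)$ in that term. It also has a null action paying $-\frac12$. The numbers $\err$ and $\ctl$ are the two testers' respective probabilities of playing a non-null action.
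\end{itemize}

\begin{lemma}\label{lem:agents}
In any $\zeta$-WSNE of the agents, every assignment $\xi\in\prod_j\supp(R_j)$ violates some step.
\end{lemma}

\begin{proof}
\emph{The clock.} We claim that each $C_i$ is supported on at most two consecutive actions. This is clear for $C_0$. Suppose that $C_i$ puts mass $1-\lambda$ on $s$ and $\lambda\le\frac12$ on $s+1$; the mirror case is symmetric. For $C_{i+1}$, action $2s$ pays $1-\lambda$ and action $2s+1$ pays $\frac34$. Action $2s-1$, if present, pays at least $\frac18$ less than $2s$, and all others pay at most $\frac12$. So $C_{i+1}$ uses only $2s$ and $2s+1$, and only $2s$ if $\lambda=0$. This proves the claim. It also shows that $\err=1$ forces $C_D$ to play $0$, and $\err=0$ forces it to play $2^D$.

\emph{The testers.} Let $\Pi:=\supp(C_D)\times\prod_j\supp(R_j)$. The flag of an unplayed action is $0$. Each factor of $\Pi$ contains an action of probability at least $\frac13$, whose flag is $1$. If a tested function is false throughout $\Pi$, then every term prescribes an unplayed action and pays at most $-1$. If it is true throughout $\Pi$, then some term has all its flags equal to $1$ and pays $0$. Hence, whenever a tested function is constant on $\Pi$, the corresponding number $\err$ or $\ctl$ equals that constant.

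It follows that $V^t(\xi)$ is not constant on $\Pi$. If it were always true, then $\err=0$ and the clock would play the last level, whose predicate is \textsf{false}. If it were always false, the clock would play level $0$, whose predicate is \textsf{true}.

\emph{The cells.} Suppose that $\dn_j=0$. If $x_j>\frac12+\zeta$ or $\up_j=1$, then $x_j'=1$, so $x_j=1$ and $R_j$ plays $1$. If $x_j\le\frac12+\zeta$, then $R_j$ does not use action $1$. Thus $\supp(R_j)$ is $\{1\}$ or a subset of $\{0,*\}$, and it is $\{1\}$ when $\up_j=1$. Symmetrically, if $\up_j=0$, the support is $\{0\}$ or a subset of $\{1,*\}$, and it is $\{0\}$ when $\dn_j=1$. If $\pi_j=0$, both statements apply, and $R_j$ plays a pure strategy.

\emph{Conclusion.} Choose consecutive levels $t,t+1$ containing $\supp(C_D)$. If neither has a target, then they have the same predicate and all readers are pure, contradicting non-constancy. So both belong to one step $(V,V',j,f)$. All readers except $R_j$ are pure, so $f$ has a constant value $\beta$ on $\Pi$, and $\ctl=\beta$. This gives $\dn_j=0$ if $\beta=1$, and $\up_j=0$ if $\beta=0$. Therefore $\supp(R_j)$ is $\{\beta\}$ or a subset of $\{*,1-\beta\}$.

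If $t,t+1$ are the middle levels of the step, then $\pi_j=1$ and $R_j$ plays $\beta$. Non-constancy then says that the first equality in~\eqref{eq:step} fails. Otherwise the two levels share a predicate, and non-constancy says that the second or the third equality fails.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\eps_0=10^{-7}$.
\begin{enumerate}
\item[(a)] For every integer $K\ge1$, an \textsc{End-of-Line} instance of size $N$ reduces in time $N^{O(K)}$ to finding an $\eps_0$-Nash equilibrium of a tree polymatrix game with $O(KN)$ players, $N^{O(K)}$ actions, and utilities in $[0,1]$, in which each player of degree $d$ has entries in $[0,\max\{1/d,1/K\}]$.
\item[(b)] Finding an $\eps_0$-Nash equilibrium of a polymatrix game that is normalized for $\eps_0$ is PPAD-hard, even on graphs that become forests when one vertex is deleted.
\end{enumerate}
\end{theorem}

\begin{proof}
We first group the agents into the players of a tree. The \emph{center} consists of $C_D$ and the two testers. Attached to it are:
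\begin{itemize}
\item a path of players $\{C_i,\kappa_i\}$, for $i=D-1,\dots,0$;
\item one leaf for each flag of $C_D$;
\item for each cell $j$, a player consisting of $\up_j$, $\dn_j$, $x_j$, and the three flags of $R_j$, with a single child $\{x_j',R_j\}$.
\end{itemize}
A player picks an action for each of her agents and receives the sum of their payoffs. Agents interact only across edges of the tree, and never within a player. So expected payoffs depend only on the agents' marginal strategies, and a player's regret is the sum of her agents' regrets.

Each player has at most six agents, each with payoffs in $[-4,4]$. Add $24$ to all utilities and divide by $144$, so that they lie in $[0,\frac13]$. For each action of a player, subtract the row minimum in each of her matrices, and spread the sum of these minima evenly over her edges. This preserves utilities and puts all entries in $[0,\frac13]$. Action sets can be made equal in size by duplicating actions.

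In an $\eps_0$-Nash equilibrium, every agent has regret at most $144\eps_0$ on the original scale. It therefore puts mass at most $288\eps_0/\zeta$ on actions that are more than $\zeta/2$ below the best. Move this mass to a best action, for all agents at once. The ranges of an agent's action sum to at most $8$, so by~\eqref{eq:tv} its payoff changes by at most $2304\eps_0/\zeta\le\zeta/4$. The result is a $\zeta$-WSNE. Lemmas~\ref{lem:agents} and~\ref{lem:steps} then give an \textsc{End-of-Line} solution.

\medskip
(a) Take $K$ copies of this game and merge their centers. The new center picks an action in every copy and receives the average of the $K$ utilities. The graph is a tree, the center has $N^{O(K)}$ actions and entries in $[0,1/K]$, and all other players have degree at most two. The center's regret is the average of her regrets in the copies. Hence an $\eps_0$-Nash equilibrium of the merged game induces one in some copy, which we can identify by computing regrets.

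\medskip
(b) Return to a single copy. An \emph{imitator} of an agent $Z$ has the same actions as $Z$, and its action $s$ pays $Z(s)$. In a $\zeta$-WSNE, if $Z$ uses at most two actions, then the imitator's support is contained in that of $Z$.

The center's payoffs depend only on the flags and on $C_{D-1}$. From each neighbor of the center, hang a complete binary tree of new players with $L$ leaves. Its root imitates those agents of the neighbor on which the center depends, and each further node imitates the agents of its parent. Join all the leaves to the center. In the center's payoffs, replace each flag, and $C_{D-1}$, by the average of its $L$ leaf imitators. This average is supported within the support of the original agent. The proof of Lemma~\ref{lem:agents} uses nothing else about the center's inputs, so it still applies, as do the scaling and the conversion above.

Deleting the center leaves a forest. Every other player has degree at most three and entries in $[0,\frac13]$. The center has degree $d$ with $L\le d=O(NL)$. Each row of each of her matrices has range at most $1/(3L)$, so after spreading the minima her entries lie in $[0,1/L]$. The number $m$ of actions does not depend on $L$. Taking $L$ to be a sufficiently large power of two of order $N\log m/\eps_0^2$ gives $1/L\le\eps_0/(2\sqrt{6d\log m})$. The game is then normalized and has polynomial size.
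\end{proof}

\begin{corollary}\label{cor:hard}
Fix $\gamma\in(0,1)$, and consider finding $\eps_0$-Nash equilibria of tree polymatrix games with utilities in $[0,1]$.
\begin{enumerate}
\item[(a)] A quasi-polynomial time algorithm for entries in $[0,\max\{1/d,(\ln m)^{-1+\gamma}\}]$ would give quasi-polynomial time algorithms for all of PPAD.
\item[(b)] An algorithm with running time $2^{(1+W)^{1-\gamma}\,\mathrm{polylog}(mn)}$ would refute ETH for PPAD, which asserts that \textsc{End-of-Line} requires time $2^{\widetilde\Omega(N)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:hard}(a) with $K=\lceil(\ln N)^{1/\gamma}\rceil$. The game has quasi-polynomial size, and $\ln m=O(K\ln N)=O(K^{1+\gamma})$. Thus $(\ln m)^{1-\gamma}=O(K^{1-\gamma^2})$, which is at most $K$ for large $N$. For (b), take $K=1$. Then $W\le n=O(N)$ and $m=N^{O(1)}$.
\end{proof}

\end{document}
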